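\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\bsq}{~~~\rule{.8ex}{.9ex}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf The Largest $N$-Body Correlations of $N$ Qudits}\\[1.5\baselineskip]
{\bf ABSTRACT}
\end{center}

The $N$-sector length of a state of $N$ qudits of dimension $d$ is the last coefficient of its quantum weight enumerator. Its maximum was known for qubits and for at most six parties. It is proved here that the Greenberger--Horne--Zeilinger state is the only pure maximizer once $N$ exceeds a fixed power of $d$. When $d$ is large compared with $N$, the pure maximizers are products of Bell pairs, with one three-party factor if $N$ is odd. Between these ranges the distance of the maximum from the trivial bound $d^N$ is found asymptotically. To first order no state beats both families, and the change from one to the other occurs at $N/d=1.5936\ldots$.

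\section{Introduction}
A density matrix $\rho$ on $(\CC^d)^{\otimes N}$, where $N,d\ge2$, can be expanded as $\rho=d^{-N}\sum_P r_PP$. Here $P$ runs through the tensor products of members of a fixed orthogonal basis of $d\times d$ unitary matrices which contains the identity. The {\em sector length} $S_k$ is the sum of $|r_P|^2$ over those $P$ with exactly $k$ factors other than the identity \cite{ACHB}. The $S_k$ are the coefficients of the Shor--Laflamme enumerator \cite{SL}. For a stabilizer state they count the words of each weight in a self-dual code.

How large can $S_N$ be? By convexity it is enough to consider pure states $\rho=\psi\psi^\dagger$, for which $\sum_kS_k=d^N$. We call
$$U(\psi)=1-d^{-N}S_N$$
the {\em defect} of $\psi$, and write $u(N,d)$ for its minimum.

There are two natural candidates. One is the GHZ state $d^{-1/2}\sum_\ka|\ka\cdots\ka\rangle$. The other is a {\em paired state}. For even $N$ this means a product of $N/2$ maximally entangled pairs. For odd $N$ it means a product of $(N-3)/2$ such pairs with a three-party pure state whose one-party marginals are maximally mixed. Their defects $u_G$ and $u_B$ are given in Section 2.

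For $d=2$ the GHZ state is optimal. This is due to Tran et al.\ \cite{TDLP} for odd $N$ and to Eltschka and Siewert \cite{ES} in general. The latter authors discovered that paired states can do better when $d>2$. They treated $N\le6$ and compared the two families for larger $N$, leaving open whether
\begin{equation}\label{guess}
u(N,d)=\min\{u_G,u_B\}
\end{equation}
always holds. Our results are the following.

\begin{theorem}\label{th1}
There is an absolute constant $C$ such that $u(N,d)=u_G$ whenever $N\ge d^C$. The minimum is then attained only by the GHZ state, up to local unitaries.
\end{theorem}

\begin{theorem}\label{th2}
For each $N$ there is a $d_0(N)$ such that $u(N,d)=u_B$ whenever $d\ge d_0(N)$. The minimum is then attained only by paired states.
\end{theorem}

\begin{theorem}\label{th3}
As $N+d\to\infty$, the ratio $u(N,d)/\min\{u_G,u_B\}$ tends to $1$. In particular, if $d\to\infty$ and $N/d\to x$, then
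$$d\,u(N,d)\to\min\{x/2,\;1-e^{-x}\}~.$$
\end{theorem}

\paragraph{Remarks.}
(1) Thus (\ref{guess}) holds with at most finitely many exceptions for each $d$ and for each $N$, and it holds to first order uniformly. We have not proved exact equality in the intermediate range (see Section 8).

(2) As far as we know, $u(N,d)$ had not been determined for any $d\ge3$ and $N\ge7$.

(3) The two expressions in Theorem~\ref{th3} agree at $x=1.5936\ldots$. This crossing of the two families was located in \cite{ES}. What is new is that no third family does better at this order.

Section 2 computes the examples. Section 3 gives two probabilistic descriptions of the defect, one from the weight enumerator and one from its shadow. Section 4 limits how many nearly pure pairs can share a site. Section 5 shows that the remaining correlations are classical, up to an error which is small compared with the purities involved. Its main result is Lemma~\ref{dec}. Section 6 deals with states near the GHZ state, and the theorems are proved in Section 7.

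\section{Examples of states with small defect}
For $T\subseteq[N]=\{1,\ldots,N\}$ let $\rho_T$ be the reduced state on $T$, and let $a_T=\tr\rho_T^2$ be its purity. Note that $a_i\ge1/d$. As is recalled in Section 3, $U=U_{[N]}$, where
\begin{equation}\label{U}
U_I=\sum_{\emptyset\ne T\subseteq I}(-1)^{|T|+1}d^{-|T|}a_T~.
\end{equation}
We use (\ref{U}) to define $U_I$ for mixed states as well. Throughout, $\theta=1-1/d$.

The GHZ state has $a_T=1/d$ for every nonempty proper $T$, so
\begin{equation}\label{uG}
u_G=\frac{1-\theta^N}{d}-\theta\Bigl(-\frac1d\Bigr)^N\le\frac1d~.
\end{equation}
The quantity $1-U$ is multiplicative under tensor products. In a three-party pure state, each pair has the same purity as the remaining site. Hence
\begin{equation}\label{uB}
1-u_B=\begin{cases}(1-d^{-2})^{N/2},&N\text{ even},\\
(1-d^{-2})^{(N-3)/2}(1-3d^{-2}+2d^{-3}),&N\text{ odd}.\end{cases}
\end{equation}

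\section{Enumerators and shadows}
For operators, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\|\cdot\|_\infty$ is the operator norm. The maps $E_i(X)=d^{-1}1_i\otimes\tr_iX$ are commuting orthogonal projections on the space of operators. Put
$$Q_I=1-\prod_{i\in I}(1-E_i)~.$$
If $\phi,\phi'$ are vectors whose reduced operators on $T$ are $\alpha_T,\beta_T$, then
\begin{equation}\label{ET}
\Bigl\|\Bigl(\prod_{i\in T}E_i\Bigr)(\phi\phi'^\dagger)\Bigr\|^2=d^{-|T|}\|\tr_T\phi\phi'^\dagger\|^2=d^{-|T|}\tr\alpha_T\beta_T~.
\end{equation}
So for a pure state $U_I=\|Q_I\rho\|^2$. Since $1-Q_{[N]}$ retains just the terms of weight $N$, this shows that $U=U_{[N]}$.

For density matrices $\alpha,\beta$, define $F_I(\alpha,\beta)$ by replacing $a_T$ in (\ref{U}) by $\tr\alpha_T\beta_T$. Then $F_I$ is bilinear and $U_I=F_I(\rho,\rho)$. The next lemma restates the nonnegativity of the weight enumerator and of Rains's shadow enumerator \cite{R1}, \cite{R2}, \cite{R3}, \cite{SL}.

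\begin{lemma}\label{prob}
(a) There are events $A_i$ with $\Pr(\bigcap_{i\in T}A_i)=d^{-|T|}\tr\alpha_T\beta_T$ for all $T$, and $F_I=\Pr(\bigcup_{i\in I}A_i)$.
(b) There are random signs $s_i$ with $\EE\prod_{i\in T}s_i=\tr\alpha_T\beta_T$ for all $T$, and $F_I=1-\EE\prod_{i\in I}(1-s_i/d)$.
\end{lemma}

\paragraph{Proof.}
For (a), purify $\alpha,\beta$ to $\phi,\phi'$ in a common space. Take the joint spectral measure of the $E_i$ at the unit vector $\phi\phi'^\dagger$, and use (\ref{ET}). For (b), measure in the state $\alpha\otimes\beta$ the commuting operators which exchange the two copies of a site.\bsq

\medskip
In particular $F_I$ increases with $I$, and Bonferroni's inequality gives
\begin{equation}\label{bon}
F_I\ge\frac1d\sum_{i\in I}\tr\alpha_i\beta_i-\frac1{d^2}\sum_{\{i,j\}\subseteq I}\tr\alpha_{ij}\beta_{ij}~.
\end{equation}

\section{Nearly pure pairs}
Given $\rho$ and $0<\eta<1$, let $\Pi_{ij}$ be the spectral projection of $\rho_{ij}$ for the eigenvalues $\ge\eta$, and let $p_{ij}=\tr\Pi_{ij}\rho_{ij}$. Then $\Pi_{ij}$ has rank at most $1/\eta$, and
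\begin{equation}\label{ap}
a_{ij}\le p_{ij}^2+\eta~.
\end{equation}

\begin{lemma}\label{mono}
Let $R$ be a projection on site $i$ of rank at most $1/\eta$. The product of any two distinct members of the family $R$, $\Pi_{ij}$ $(j\ne i)$ has operator norm at most $a_i^{1/4}/\eta$. Consequently, for any set $L$ of sites other than $i$,
$$\Bigl\|R+\sum_{j\in L}\Pi_{ij}\Bigr\|_\infty\le1+|L|\,a_i^{1/4}/\eta~.$$
\end{lemma}

\paragraph{Proof.}
We have $\tr_j\Pi_{ij}\le\rho_i/\eta$. Computing on the three or two sites concerned,
$$\|\Pi_{ij}\Pi_{il}\|^2=\tr\Pi_{ij}\Pi_{il}\le a_i/\eta^2~,\qquad
\|R\Pi_{ij}\|^2\le\tr R\rho_i/\eta\le a_i^{1/2}/\eta^2~.$$
This proves the first assertion. The second follows because a sum of projections $P_r$ has the same operator norm as the block matrix $(P_rP_s)$.\bsq

\section{Decoupling by measurement}
To {\em measure} a site will mean to apply the measurement $\{d\,vv^\dagger\,{\rm d}v\}$, where ${\rm d}v$ is the uniform probability measure on unit vectors. Suppose the sites in $J$ have been measured, with outcome $\la$. Let $\rho^\la$ be the conditional state of the other sites, and put $\tau_i=\rho_i^\la$. For distinct $i,j\notin J$ define
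$$h_i(J)=\EE\,H(\tau_i)~,\qquad \iota_{ij}=h_i(J)-h_i(J\cup\{j\})\ge0~,\qquad\sigma_{ij}=\EE\,\tau_i\otimes\tau_j~,$$
where $H$ is the von Neumann entropy, with natural logarithms. Let $\la'$ be an independent copy of $\la$, and put $g_i=\tr\tau_i\tau_i'\in[0,1]$. Then
\begin{equation}\label{gg}
a_i=\EE\,g_i~,\qquad\|\sigma_{ij}\|^2=\EE\,g_ig_j\le a_i~.
\end{equation}

Removing correlations by conditioning, at the cost of entropy, is the method of Raghavendra and Tan \cite{RT} and Brand\~ao and Harrow \cite{BH}; see also \cite{BCY}. The usual form of estimate, $\|\rho_{ij}-\sigma_{ij}\|^2=O(\iota_{ij})$, is too weak for us when $N$ is of order $d$. The following lemma gains a factor when the purities are small. Its variance computation is like that for classical shadows in \cite{HKP}.

\begin{lemma}\label{dec}
Let $X=\rho_{ij}-\sigma_{ij}$. Then
\begin{equation}\label{d1}
\|X\|^2\le4\iota_{ij}\bigl(\|X\|+3a_i^{1/2}\bigr)\le20\,\iota_{ij}~.
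\end{equation}
Also
\begin{equation}\label{d2}
\EE\,\|\rho^\la_{ij}-\tau_i\otimes\tau_j\|^2\le20\,\iota_{ij}~.
\end{equation}
\end{lemma}

\paragraph{Proof.}
Recall that $\int(vv^\dagger)^{\otimes r}{\rm d}v$ is the sum of the $r!$ permutation operators divided by $d(d+1)\cdots(d+r-1)$. For a unit vector $v$ at site $j$, let $Y_v=(d+1)\langle v|X|v\rangle$, an operator on site $i$. Since $\tr_jX=0$, the case $r=2$ gives $X=d\int Y_v\otimes vv^\dagger\,{\rm d}v$. So if $v$ is the outcome of measuring $j$, and $\tau_i^v$ is the state of $i$ given $\la$ and $v$, then
$$\|X\|^2=\tr X(\rho_{ij}-\sigma_{ij})=\EE\tr Y_v(\tau_i^v-\tau_i)~.$$

For states $\alpha,\beta$ and Hermitian $Y$ we have
$$|\tr Y(\alpha-\beta)|^2\le2D(\alpha\|\beta)\tr Y^2(\alpha+\beta)~,$$
where $D$ is the relative entropy. To see this, let $p,q$ be the distributions of $\alpha,\beta$ in an eigenbasis of $Y$. Then $\sum(\sqrt p-\sqrt q)^2\le D(p\|q)\le D(\alpha\|\beta)$, and we apply Cauchy--Schwarz to $p-q=(\sqrt p-\sqrt q)(\sqrt p+\sqrt q)$.

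Now $\EE\,D(\tau_i^v\|\tau_i)=\iota_{ij}$. With $\omega=\rho_{ij}+\sigma_{ij}$, a second use of Cauchy--Schwarz gives
$$\|X\|^4\le2\iota_{ij}\cdot d\int\tr\bigl(Y_v^2\langle v|\omega|v\rangle\bigr)\,{\rm d}v~.$$
Evaluate this by the case $r=3$. A permutation which fixes either copy of $X$ contributes zero. Therefore $d$ times the integral equals
$$\frac{d+1}{d+2}\Bigl(2\tr(\rho_i\tr_jX^2)+\tr X^2\omega+\tr(X^\Gamma)^2\omega^\Gamma\Bigr)~,$$
where $\Gamma$ is the transpose on site $j$. Since $\Gamma$ preserves $\|\cdot\|$, this is at most $2(a_i^{1/2}+\|\omega\|)\|X\|^2$. By (\ref{gg}), $\|\omega\|\le\|X\|+2a_i^{1/2}$. Together with $\|X\|\le2$, this gives (\ref{d1}).

For (\ref{d2}), apply (\ref{d1}) to each state $\rho^\la$, with no sites measured beforehand, and average.\bsq

\begin{lemma}\label{greedy}
Let $w_1,\ldots,w_N\ge1$ have sum $W$, and let $0<\nu\le\log d$. There is a set $J$ with
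$$|J|\le1+\frac{\log d}{\nu}\log\frac{W\log d}{\nu}$$
such that $\sum_{i\notin J,\,i\ne j}w_i\iota_{ij}\le\nu\sum_{i\notin J}w_i$ for every $j\notin J$.
\end{lemma}

\paragraph{Proof.}
Start with $J=\emptyset$, and add a site $j$ whenever it violates the inequality. The quantity $\sum_{i\notin J}w_ih_i(J)$ is at most $\log d\sum_{i\notin J}w_i$. Each step therefore multiplies it by at most $1-\nu/\log d$, and a step is possible only while it exceeds $\nu$.\bsq

\medskip
Once $J$ is chosen, let $I=[N]\setminus J$ and $n=|I|$. With sums over $I$, put
$$a=\frac1n\sum_ia_i~,\qquad y=\frac1n\sum_ig_i~,$$
$$z=\frac1{n^2}\sum_{i\ne j}\tr\rho_{ij}^\la\rho_{ij}^{\la'}~,\qquad
\delta=\frac1{n^2}\sum_{i\ne j}\|\rho^\la_{ij}-\tau_i\otimes\tau_j\|~.$$
Let $\delta'$ be $\delta$ evaluated at $\la'$. Then $\EE\,y=a$, and
\begin{equation}\label{zy}
|z-y^2|\le\delta+\delta'+\frac1n~,\qquad\EE\,\delta^2\le\frac{20}{n^2}\sum_{i\ne j}\iota_{ij}~.
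\end{equation}

\section{States near the GHZ state}
Let $I$ be a nonempty set of sites, and choose an orthonormal basis at each of them. Let $\mathcal G$ be the space of vectors
\begin{equation}\label{gam}
\gamma=\sum_{\ka=1}^d|\ka^I\rangle\otimes\phi_\ka~,
\end{equation}
where $\ka^I$ is the constant string and $\phi_\ka$ is a vector on the other sites. Put $q_\ka=\|\phi_\ka\|^2$. For a unit vector $\psi$, let $\ep(I)$ be the least distance from $\psi$ to $\mathcal G$, over all choices of bases.

\begin{lemma}\label{basis}
(a) Let $\alpha_1,\ldots,\alpha_d$ be states on $\CC^d$ with $\eta=\sum_{\ka\ne\mu}\tr\alpha_\ka\alpha_\mu\le1/2$. Then there is an orthonormal basis with $\sum_\ka(1-\langle e_\ka|\alpha_\ka|e_\ka\rangle)\le5\eta$.

(b) In (\ref{gam}) suppose that $1/(2d)\le q_\ka\le1$ for all $\ka$. Let $\pi_\ka$ be the reduced operator of $\phi_\ka$ on a site $j\notin I$, and suppose that
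$$\Omega_j=\sum_{\ka\ne\mu}\tr\pi_\ka\pi_\mu\le\frac1{8d^2}~.$$
Then for a suitable basis at $j$, the squared distance from $\gamma$ to the space $\mathcal G$ for $I\cup\{j\}$ is at most $20d^2\Omega_j$.
\end{lemma}

\paragraph{Proof.}
(a) Since $\|\sum\alpha_\ka\|^2\ge d$, we have $\sum(1-\tr\alpha_\ka^2)\le\eta$. So the largest eigenvalues $l_\ka$ satisfy $\sum(1-l_\ka)\le\eta$. The matrix $V$ of corresponding unit eigenvectors $v_\ka$ then has $\|V^\dagger V-1\|^2\le4\eta$. The columns $e_\ka$ of a unitary polar factor of $V$ satisfy $\sum\|v_\ka-e_\ka\|^2\le4\eta$. Finally $\langle e_\ka|\alpha_\ka|e_\ka\rangle\ge l_\ka(1-\|v_\ka-e_\ka\|^2)$.

(b) Apply (a) to the states $\pi_\ka/q_\ka$.\bsq

\begin{lemma}\label{local}
Let $K$ be a sufficiently large absolute constant. Suppose that $m=|I|\ge Kd^3$ and $\ep=\ep(I)\le1/(20d^2)$. Let $\gamma$ be the projection of $\psi$ on an optimal $\mathcal G$, and let $t^2=\sum_\ka(q_\ka-(1-\ep^2)/d)^2$. Then
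$$U_I\ge u_I+\frac{t^2}4+\frac{\ep^2}{d^2}~,$$
where $u_I=u_G$ if $I=[N]$, and $u_I=1/d-2\theta^m$ otherwise.
\end{lemma}

\paragraph{Proof.}
Write $\psi=\gamma+\chi$, where $\chi=\sum_x|x\rangle\otimes\chi_x$ is a sum over nonconstant strings. Put $B=\chi\gamma^\dagger$, $Q=Q_I$ and
$$G=Q(\gamma\gamma^\dagger)=\sum_\ka\Bigl(|\ka^I\rangle\langle\ka^I|-\bigl(|\ka\rangle\langle\ka|-1/d\bigr)^{\otimes m}\Bigr)\otimes\phi_\ka\phi_\ka^\dagger~.$$
This is diagonal in the strings, so it is orthogonal to $B$ and $B^\dagger$. Hence
\begin{equation}\label{exp}
U_I=\|G\|^2+2\langle\chi|G|\chi\rangle+\|Q(B+B^\dagger+\chi\chi^\dagger)\|^2~.
\end{equation}
We have $\langle\chi|G|\chi\rangle\ge-\theta^m\ep^2$, and
$$\|G\|^2=(1-\theta^m)\sum_\ka q_\ka^2-(-1/d)^m\sum_{\ka\ne\mu}|\langle\phi_\ka,\phi_\mu\rangle|^2~.$$
Here $\sum q_\ka^2=(1-\ep^2)^2/d+t^2$. The last sum is at most $\theta(1-\ep^2)^2-t^2$, with equality if $I=[N]$. In both cases
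\begin{equation}\label{G}
\|G\|^2\ge(1-\ep^2)^2u_I+t^2/2\ge u_I-2\ep^2/d+t^2/2~.
\end{equation}

Next, $B$ is the sum of the operators $B_{x\ka}=|x\rangle\langle\ka^I|\otimes\chi_x\phi_\ka^\dagger$. If $\ka$ occurs $r$ times in $x$, then
$$\|QB_{x\ka}\|^2=(1-\theta^r)q_\ka\|\chi_x\|^2~.$$
The map $Q$ preserves the positions and values of the off-diagonal matrix units. So all the $QB_{x\ka}$ and $QB_{x\ka}^\dagger$ are mutually orthogonal, apart from the following disjoint pairs. Let $\ka\ne\mu$, and let $T$ be a proper subset of $I$ of size $r\ge1$. Let $x$ equal $\ka$ on $T$ and $\mu$ elsewhere, and let $x'$ equal $\mu$ on $T$ and $\ka$ elsewhere. Then
\begin{equation}\label{cross}
\langle QB_{x\ka},QB_{x'\mu}^\dagger\rangle=-(-1/d)^r\langle\chi_x,\phi_\mu\rangle\langle\chi_{x'},\phi_\ka\rangle~.
\end{equation}
Twice the modulus of (\ref{cross}) is at most $d^{-r}(q_\ka\|\chi_x\|^2+q_\mu\|\chi_{x'}\|^2)$.

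For $r=1$ we use instead the optimality of the bases. It implies that ${\rm Re}\langle\chi,A\gamma\rangle=0$ for every anti-Hermitian $A$ on the site in $T$. Take $A=b|\ka\rangle\langle\mu|-\bar b|\mu\rangle\langle\ka|$ with $b\in\CC$ arbitrary. This shows that the two inner products on the right of (\ref{cross}) are complex conjugates, so (\ref{cross}) is nonnegative.

Put $c(0)=0$, $c(1)=1/d$, and $c(r)=1-\theta^r-d^{-r}\ge1-\theta^{r-1}$ for $r\ge2$. If $r_\ka(x)$ is the number of occurrences of $\ka$ in $x$, we have shown that
$$\|Q(B+B^\dagger)\|^2\ge2\sum_x\|\chi_x\|^2\sum_\ka q_\ka\,c(r_\ka(x))~.$$
In a nonconstant string one symbol occurs at least $m/d$ times, and some other symbol also occurs. So $\sum_\ka c(r_\ka(x))\ge1+3/(4d)$ if $K$ is large. Also $q_\ka\ge(1-\ep^2)/d-t$. Therefore
$$\|Q(B+B^\dagger)\|^2\ge\frac{2\ep^2}d+\frac{3\ep^2}{2d^2}-2\ep^4-3t\ep^2~.$$
Including $\chi\chi^\dagger$ lowers the squared norm by at most $3\ep^3$, and $3t\ep^2\le t^2/4+9\ep^4$. From (\ref{exp}) and (\ref{G}),
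$$U_I\ge u_I+\frac{t^2}4+\ep^2\Bigl(\frac3{2d^2}-2\theta^m-3\ep-11\ep^2\Bigr)~,$$
and the last factor is at least $1/d^2$.\bsq

\section{The proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

\paragraph{Proof of Theorem \ref{th1}.}
Suppose $U(\psi)\le u_G$. By (\ref{uG}), $U_I\le1/d$ for every $I$. Call a quantity {\em small} if it is $O(d^{A}N^{-1/A})$ for some absolute constant $A$. If $C$ is large enough, each of the finitely many small quantities below is less than any prescribed negative power of $d$. We first find a set to which Lemma~\ref{local} applies, and then enlarge it one site at a time.

Apply Lemma~\ref{greedy} with $w_i=1$ and $\nu=N^{-1/2}$. Then $n\ge N/2$, and $\EE\,\delta$ is small by (\ref{zy}). Let $Z$ count the events $A_i$, $i\in I$, which occur in Lemma~\ref{prob}(a) for $\alpha=\beta=\rho$. Then
$$\EE Z=\frac{na}d~,\qquad\EE Z^2=\frac{na}d+\frac{n^2}{d^2}\,\EE z~,\qquad(\EE Z)^2\le U_I\,\EE Z^2~.$$
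Hence $da^2\le da/n+\EE z$. By (\ref{zy}) it follows that $\EE\,y(1-y)+a(da-1)$ is small. Now $y(1-y)$ is the average of $g_j(1-g_k)$ over $j,k\in I$, and it is at least the average of $g_k(1-g_k)$. By Markov's inequality there is a site $k$, and there are at least $N/8$ other sites $j$, such that
\begin{equation}\label{small}
a_k-1/d~,\quad\EE\,g_k(1-g_k)~,\quad\EE\,g_j(1-g_k)~,\quad\|\rho_{kj}-\sigma_{kj}\|
\end{equation}
are all small.

We claim that some basis at $k$ nearly diagonalizes $\tau_k$. Write $g_k=g(\la,\la')$, and let $\eta>0$ be a small bound for the first two quantities in (\ref{small}). Call $\la$ {\em good} if $\EE_{\la'}\,g(1-g)\le8d\eta$. This fails with probability at most $1/(8d)$.

Suppose good outcomes $\la_1,\ldots,\la_r$ have been chosen, where $r<d$, and put $f_s=g(\la,\la_s)$. With $\eta'=64d^3\eta$, we have $\sum f_s(1-f_s)\le\eta'$ except with probability at most $1/(8d)$. Moreover
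$$\EE\sum_s f_s\le(d-1)(1/d+\sqrt\eta)\le1-\frac1{2d}~,$$
so $\sum f_s<1-2\eta'$ with probability at least $1/(3d)$. Some good $\la$ therefore has both properties. They force every $f_s<1/2$, and so $\sum f_s\le2\eta'$. Take this $\la$ as $\la_{r+1}$.

In this way we obtain $d$ states on site $k$ with small pairwise overlaps. Let $(e_\ka)$ be the basis given by Lemma~\ref{basis}(a), and put $b_\ka=\langle e_\ka|\tau_k|e_\ka\rangle$. Then $|b_\ka-g(\la,\la_\ka)|$ is small for all $\la$, and so $\EE\sum b_\ka(1-b_\ka)$ is small. Let $\mathcal D$ be the map which deletes the off-diagonal entries at $k$. Since $\|\tau_k-\mathcal D\tau_k\|^2\le\sum b_\ka(1-b_\ka)$, the claim follows, in the form that $\EE\|\tau_k-\mathcal D\tau_k\|$ is small. By (\ref{small}), so is $\|\mathcal D\rho_{kj}-\sigma_{kj}\|$.

Now $\psi$ itself has the form (\ref{gam}) for the set $\{k\}$ and this basis, with all $q_\ka\ge1/(2d)$. In the notation of Lemma~\ref{basis}(b),
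$$\Omega_j=a_j-\|\mathcal D\rho_{kj}\|^2~.$$
This differs by a small amount from $a_j-\|\sigma_{kj}\|^2=\EE\,g_j(1-g_k)$, and so is small. Apply Lemma~\ref{basis}(b) to $\lceil Kd^3\rceil$ of the sites $j$, and let $I_0$ consist of these together with $k$. The projections involved are all diagonal in one product basis. Hence $\ep(I_0)^2\le20d^2\sum\Omega_j$ is small, and $\ep(I_0)\le1/(20d^2)$.

Now let $I\ne[N]$ be any set satisfying the hypotheses of Lemma~\ref{local}, and let $j\notin I$. Since $U_I\le U_{I\cup\{j\}}\le1/d$, that lemma gives
$$t^2/4+\ep^2/d^2\le2\theta^m~,\qquad\|E_j(1-Q_I)\rho\|^2=U_{I\cup\{j\}}-U_I\le2\theta^m~.$$
In particular all $q_\ka\ge1/(2d)$. By (\ref{ET}), the terms of $E_j(1-Q_I)(\gamma\gamma^\dagger)$ which are off-diagonal on $I$ have total squared norm $\Omega_j/d$. Since $\|\rho-\gamma\gamma^\dagger\|\le2\ep$, we get $\Omega_j=O(d^3\theta^m)$. Lemma~\ref{basis}(b) now gives
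$$\ep(I\cup\{j\})=O(d^3\theta^{m/2})~,$$
with an absolute constant. This is at most $1/(20d^2)$ if $K$ is large.

By induction, Lemma~\ref{local} applies to $I=[N]$. It shows that $U(\psi)=u_G$ and $t=\ep=0$, so $\psi$ is a GHZ state.\bsq

\paragraph{Proof of Theorem \ref{th2}.}
Fix $N$, and take any sequence of states with $d\to\infty$ and $U(\psi)\le u_B$. It is enough to show that some subsequence consists of paired states. Let $k=N/2$ if $N$ is even, and $k=(N-3)/2$ if $N$ is odd. By (\ref{uB}), $d^2u_B\to N-k$. Since $a_i/d\le U$, we have $a_i=O(1/d)$.

Take $\eta=1/\log d$ in Section 4, and regard pairs of sites as edges $e$. Projections $\Pi_e$ on disjoint edges commute. By Lemma~\ref{mono}, the product of two on adjacent edges tends to $0$. Let $\Sigma_r$ be the sum of $\prod_{e\in M}\Pi_e$ over the matchings $M$ with $r$ edges. Then $\Sigma_1\Sigma_r=r\Sigma_r+(r+1)\Sigma_{r+1}+o(1)$ in operator norm, and so
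$$\Sigma_1(\Sigma_1-1)\cdots(\Sigma_1-k)=(k+1)!\,\Sigma_{k+1}+o(1)~.$$
If $N$ is even, $\Sigma_{k+1}=0$. If $N$ is odd, each term of $\Sigma_{k+1}$ is a projection of rank at most $\eta^{-k-1}$ on the complement of one site $i$. Its expectation in the pure state $\psi$ is at most $\eta^{-k-1}\|\rho_i\|_\infty=o(1)$. In either case $\Sigma_{k+1}\psi\to0$. The spectral measure of $\Sigma_1$ at $\psi$ therefore concentrates near $\{0,\ldots,k\}$, and $\sum_ep_e\le k+o(1)$.

On the other hand, (\ref{bon}) gives $\sum_ida_i-\sum_ea_e\le N-k+o(1)$. By (\ref{ap}),
$$\sum_i(da_i-1)+\sum_ep_e(1-p_e)+\Bigl(k-\sum_ep_e\Bigr)\le o(1)~.$$
So along a subsequence $p_e\to1$ on a set $M$ of $k$ edges and $p_e\to0$ elsewhere. The set $M$ is a matching by Lemma~\ref{mono}. Since $\sum a_e\ge k-o(1)$, it follows that
$$\Delta=\sum_i(da_i-1)+\sum_{e\in M}(1-a_e)\to0~.$$
We will show that
\begin{equation}\label{Del}
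d^2(U-u_B)=(1+o(1))\Delta~.
\end{equation}

Let $e=\{i,j\}\in M$. Let $l\ge a_e$ be the largest eigenvalue of $\rho_e$, with unit eigenvector $v$. Let $\mu_r$ be the eigenvalues of $\tr_jvv^\dagger$ and $\mu'_r$ those of $\rho_i$, both in decreasing order. Then $\mu_r'\ge l\mu_r$, so $\sum(\sqrt{\mu_r}-\sqrt{\mu'_r})^2\le2(1-a_e)$. Also $\sum(\sqrt{\mu'_r}-d^{-1/2})^2\le da_i-1$. Hence there is a maximally entangled $\Phi_e$ with $\langle\Phi_e|\rho_e|\Phi_e\rangle=1-O(\Delta)$.

Let $P=\prod_{e\in M}\Phi_e\Phi_e^\dagger$, and write
$$\psi=\sqrt{1-\ep^2}\,\gamma+\chi~,\qquad\gamma=\bigotimes_{e\in M}\Phi_e\otimes\phi~,\qquad P\chi=0~.$$
Here $\phi$ is a unit vector on the set $L$ of $0$ or $3$ unmatched sites, and $\ep^2=\|\chi\|^2=O(\Delta)$. Correspondingly $\rho_T=(1-\ep^2)\gamma_T+C_T+\chi_T$, where $C_T$ comes from the cross terms. By (\ref{ET}), $\|C_T\|^2\le4\ep^2\|\gamma_T\|_\infty$. Also $\tr\gamma_TC_T=0$, because $\gamma_T\otimes1$ maps $\gamma$ into the range of $P$. Thus
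\begin{equation}\label{aT}
a_T=\|\gamma_T\|^2+O\bigl(\ep^2\|\gamma_T\|_\infty+\ep^4\bigr)~.
\end{equation}
For $i\in L$ we have $C_i=0$, and therefore
$$\|\gamma_i\|^2-1/d=\|\gamma_i-1/d\|^2=O(a_i-1/d+\ep^4)=o(1)\Delta~.$$

Let $a_T^*$ be the purities of a paired state on the matching $M$. Every marginal purity of $\phi$ is either $1$ or that of a single site, so $\|\gamma_T\|^2=a_T^*+o(1)\Delta$. By (\ref{aT}), $a_T=a_T^*+O(\Delta)$ for all $T$. If $T$ is an edge not in $M$, then $a_T^*\le1/d$, and (\ref{aT}) gives the better estimate $a_T=a_T^*+o(1)\Delta$.

In (\ref{U}), the single sites and the edges of $M$ contribute exactly $\Delta$ to $d^2(U-u_B)$. The other edges contribute $o(1)\Delta$, and the larger sets $O(\Delta/d)$. This proves (\ref{Del}). So eventually $\Delta=0$, whence $\ep=0$ and $\psi$ is a paired state.\bsq

\medskip
For Theorem~\ref{th3} we need one more lemma, which applies to mixed states.

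\begin{lemma}\label{main}
Suppose $d\to\infty$ and $N/d\to x\in[0,\infty]$. Then for any sequence of states,
$$d\,U_{[N]}\ge(1-o(1))\min\{N/(2d),\;1-e^{-N/d}\}~.$$
\end{lemma}

\paragraph{Proof.}
Take $\eta=d^{-1/24}$ in Section 4. Call a site $i$ {\em flat} if $a_i\le d^{-1/2}$. Call $j$ a {\em partner} of $i$ if $i$ is flat and $a_{ij}\ge\eta^{1/2}$. A partner has $p_{ij}\ge\eta^{1/4}/2$ by (\ref{ap}), while $a_i^{1/4}/\eta\le\eta^2$. So by Lemma~\ref{mono} a site has at most $4\eta^{-1/4}$ partners. For any set $L$ of partners of $i$, and any projection $R$ on $i$ of rank at most $1/\eta$, we then have, uniformly,
\begin{equation}\label{part}
\Bigl\|R+\sum_{j\in L}\Pi_{ij}\Bigr\|_\infty\le1+o(1)~,\qquad\sum_{j\in L}a_{ij}\le\Bigl(\sum_{j\in L}p_{ij}\Bigr)^2+o(1)\le1+o(1)~.
\end{equation}
Put $w_i=1$ if $i$ is flat and $w_i=\sqrt d$ otherwise, so that $w_i\le\min\{da_i,\sqrt d\}$. If $j$ is not a partner of $i$, then for any measured set $J$, (\ref{gg}) and (\ref{d1}) give
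\begin{equation}\label{non}
\|\rho_{ij}-\sigma_{ij}\|^2\le20\,\eta^{1/4}w_i\iota_{ij}~.
\end{equation}

{\em The case $x=0$.} Fix $i$ and order the other sites. For each $j$, take $J$ to be the set of its predecessors. The corresponding $\iota_{ij}$ telescope to a sum of at most $\log d$. Since $a_{ij}\le2a_i+2\|\rho_{ij}-\sigma_{ij}\|^2$, it follows from (\ref{part}) and (\ref{non}) that $\sum_{j\ne i}a_{ij}\le1+o(1)\,da_i$. By (\ref{bon}),
$$d^2U_{[N]}\ge\sum_i\bigl((1-o(1))\,da_i-\tfrac12\bigr)\ge(\tfrac12-o(1))N~.$$

{\em The case $0<x<\infty$.} Apply Lemma~\ref{greedy} with these $w_i$ and $\nu=(\log d)^3/d$. Then $|J|=O(d/\log d)$, so $x_n=n/d\to x$. Note that $1/n=O(a)$, since $a\ge1/d$. We have
\begin{equation}\label{bud}
\frac1{n^2}\sum_{i\ne j}w_i\iota_{ij}\le(\log d)^3\min\{a,\;d^{-1/4}\sqrt a\}~.
\end{equation}
By Lemma~\ref{prob}, $U_{[N]}\ge U_I=\EE F$, where $F=F_I(\rho^\la,\rho^{\la'})$. Fix $\zeta>0$, and let $\mathcal B$ be the event $y\ge\zeta$, so that $\Pr(\mathcal B)\le a/\zeta$. We bound $F$ by the shadow on $\mathcal B$, and by (\ref{bon}) on its complement.

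For fixed $\la$ we have $\EE_{\la'}\,y=n^{-1}\sum\tr\tau_i\rho_i\le\sqrt a$. By (\ref{zy}) and (\ref{bud}), $\EE\,y\delta^2=o(a)$. Hence $\EE\,y\delta=o(a)$ by Cauchy--Schwarz, and so
\begin{equation}\label{onB}
\EE\bigl[\,|z-y^2|+1/n\,;\mathcal B\bigr]=o(a)~.
\end{equation}
Take $\alpha=\rho^\la$ and $\beta=\rho^{\la'}$ in Lemma~\ref{prob}(b), and let $\bar s$ be the average of the signs. It has mean $y$ and variance $z-y^2+1/n$. Since $\prod(1-s_i/d)\le e^{-x_n\bar s}$, Taylor's theorem gives
$$F\ge1-e^{-x_ny}-O(|z-y^2|+1/n)~.$$
By concavity and (\ref{onB}),
\begin{equation}\label{big}
\EE[F;\mathcal B]\ge(1-e^{-x})\,\EE[y;\mathcal B]-o(a)~.
\end{equation}

Let $P_i$ be the sum of $p_{ij}$ over the partners $j\in I$ of $i$. We split $\EE z=n^{-2}\sum_{i\ne j}a_{ij}$ according to whether $j$ is a partner of $i$. The first part is at most $n^{-2}\sum P_i^2+o(a)$ by (\ref{part}). By (\ref{gg}), (\ref{non}), (\ref{bud}) and Minkowski's inequality, the second part is at most
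$$\bigl(\sqrt{\EE y^2}+o(\sqrt a)\bigr)^2=\EE y^2+o(a)~.$$
Subtracting the contribution of $\mathcal B$ by means of (\ref{onB}), we obtain
\begin{equation}\label{zs}
\EE[z;\mathcal B^c]\le\frac1{n^2}\sum_iP_i^2+\zeta a+o(a)~.
\end{equation}

The partners must be paid for by overlap outside $\mathcal B$, in the sense that
\begin{equation}\label{ys}
\EE[y;\mathcal B^c]\ge\frac1{nd}\sum_iP_i^2-o(a)~.
\end{equation}
To prove this, let $R$ be the spectral projection of $\tau_i$ for the eigenvalues $\ge\eta$, and put $\tilde\tau_i=(1-R)\tau_i$. Evaluate the first inequality of (\ref{part}) in the state $\rho^\la$ and average over $\la$. This gives $\EE\tr\tilde\tau_i\ge P_i-o(1)$. Now $\tilde g_i=\tr\tilde\tau_i\tilde\tau_i'$ satisfies $0\le\tilde g_i\le\min\{g_i,\eta\}$, and
$$\EE\,\tilde g_i=\|\EE\tilde\tau_i\|^2\ge\frac{P_i^2-o(1)}d~,\qquad\EE[\tilde g_i;\mathcal B]\le\frac{\eta a}\zeta=o(a)~.$$
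Averaging over $i$ gives (\ref{ys}).

By (\ref{bon}), $F\ge x_ny-x_n^2z/2$. So (\ref{zs}) and (\ref{ys}) imply
$$\EE[F;\mathcal B^c]\ge\frac x2\,\EE[y;\mathcal B^c]-\frac{x^2}2\zeta a-o(a)~.$$
Add (\ref{big}), use $\EE y=a\ge1/d$, and let $\zeta\to0$.

{\em The case $x=\infty$.} Apply the previous case to a set of $rd$ sites, and let $r\to\infty$.\bsq

\paragraph{Proof of Theorem \ref{th3}.}
Any sequence with $N+d\to\infty$ has a subsequence of one of three kinds: $d$ is constant, or $N$ is constant, or both tend to infinity and $N/d$ has a limit in $[0,\infty]$. Theorems~\ref{th1} and \ref{th2} cover the first two. In the third, (\ref{uG}) and (\ref{uB}) give
$$du_G=(1+o(1))(1-e^{-N/d})~,\qquad du_B\le\frac{N+3}{2d}~.$$
Since $u(N,d)\le\min\{u_G,u_B\}$, the result follows from Lemma~\ref{main}.\bsq

\section{Parameters not covered by Theorems \ref{th1} and \ref{th2}}
The exponent $C$ produced by our proof is large, and we have not estimated $d_0(N)$. Theorem~\ref{th3} shows that a state beating both families could lower the defect only by a fraction which tends to zero as $N+d\to\infty$. It does not exclude such states, and (\ref{guess}) remains open as an exact statement when, for example, $N$ is a constant multiple of $d$.

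The obstacle is that both exact arguments begin by placing $\psi$ close in norm to a candidate state. When $N$ is proportional to $d$, disturbing one site can change the defect by as little as $O(d^{-2})$, which is below the error term of Lemma~\ref{main}.

\end{document}
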